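\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\crn}{\operatorname{cr}}

\title{New bounds for crossing numbers of complete graphs on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least number of crossings in a drawing of $K_n$ on the torus, which is asymptotic to $c_T\binom n4$ for an unknown constant $c_T$. We prove that $c_T>0.1625$, improving the bound $23/210=0.1095\dots$ obtained by Guy, Jenkyns and Schaer in 1968. This follows from an inequality valid for all graphs: up to an error of the order of the sum of the squared degrees, the planar crossing number is at most $1+4/\pi$ times the toroidal one. We also raise the classical lower bounds for $K_{m,n}$ on the torus and for $K_n$ on the projective plane. Finally, we construct drawings which give $c_T<0.27128$, so that Elkies's bound $22/81$ is not optimal. The exact value of $c_T$ remains open.
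\end{abstract}

\section{Introduction}

\subsection{Crossing numbers on surfaces}

For a finite graph $G$, let $\crn_S(G)$, $\crn_T(G)$ and $\crn_P(G)$ be the least number of crossings in a drawing of $G$ on the sphere, the torus and the projective plane. As usual, edges do not pass through vertices, and exactly two strands meet at each crossing. Allowing an edge to cross itself does not change the minimum, since the resulting loop can be erased.

Let $M$ be one of these surfaces. In an optimal drawing of $K_n$ each crossing involves four distinct vertices. Averaging over the copies of $K_{n-1}$ therefore shows that $\crn_M(K_n)/\binom n4$ is nondecreasing, and we can define
\begin{equation}\label{eq:const}
c_M=\lim_{n\to\infty}\frac{\crn_M(K_n)}{\binom n4}
=\sup_{n\ge4}\frac{\crn_M(K_n)}{\binom n4}.
\end{equation}
Hill's drawings show that $c_S\le 3/8$, and Moon \cite{Moon} observed that random points on the sphere joined by shortest arcs give the same constant. Balogh, Lidick\'y and Salazar \cite{BLS} proved that
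\begin{equation}\label{eq:BLS}
c_S\ge 0.98559895\cdot\frac38>0.36959.
\end{equation}

\subsection{The torus}

The problem of determining $\crn_T(K_n)$ goes back to Guy, Jenkyns and Schaer \cite{GJS}, whose results give
$$
0.1095\ldots=\frac{23}{210}\le c_T\le\frac{59}{216}=0.2731\ldots
$$
Their lower bound is the term $n=10$ in \eqref{eq:const}. We know of no published improvement of it. Elkies \cite{Elk} carried Moon's construction over to flat tori. Uniform random points on the hexagonal torus, joined by shortest segments, give
$$
c_T\le \frac{22}{81}=0.271604\ldots
$$
For complete bipartite graphs, Guy and Jenkyns \cite{GJ} showed that $\crn_T(K_{m,n})/\bigl(\binom m2\binom n2\bigr)$ lies asymptotically between $1/15$ and $1/6$.

\subsection{Other surfaces and other graphs}

For the projective plane, Koman \cite{Kom} obtained $c_P\ge 41/273=0.1501\dots$, and Elkies's random drawings give $c_P\le3/\pi^2$. Elkies asked whether the latter bound is sharp. Arroyo, McQuillan, Richter, Salazar and Sullivan \cite{AMRSS} showed that it is not. This leaves the corresponding question for the torus: \emph{is $c_T$ equal to $22/81$?}

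A separate line of work concerns the planar crossing number of graphs which embed in another surface. Pach and T\'oth \cite{PT} proved that $\crn_S(G)=O(\sum_p\deg(p)^2)$ for toroidal graphs, and B\"or\"oczky, Pach and T\'oth \cite{BPT} treated general surfaces; see also \cite{GHLS,HS}. If the crossings of a toroidal drawing are regarded as vertices, any such estimate gives a lower bound for $c_T$ in terms of $c_S$. Its usefulness depends entirely on the constant, and most of our work goes into making that constant small.

\subsection{Main results}

We do not determine $c_T$, but we improve both bounds, reducing their ratio from about $2.48$ to less than $1.67$. More precisely:

\begin{itemize}
\item A $4$-regular graph with $N$ vertices embedded in the torus can be moved to a flat torus of area $1$ so that its length is at most $2\sqrt N$, up to an arbitrarily small error. The constant $2$ is sharp, and there is a version for arbitrary degrees (Theorem~\ref{thm:length}).

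\item Our main result, Theorem~\ref{thm:main}, states that every graph $G$ satisfies
$$
\crn_S(G)\le\Bigl(1+\frac4\pi\Bigr)\crn_T(G)+\frac1{\pi^2}\sum_{p\in V(G)}\deg(p)^2 .
$$

\item Consequently $c_T\ge\frac{\pi}{\pi+4}\,c_S>0.1625$ (Corollary~\ref{cor:Kn}). For $K_{m,n}$ the constant $1/15$ can be replaced by $0.0945$ (Corollary~\ref{cor:Kmn}).

\item For the projective plane, $c_P\ge c_S/2>0.1847$ (Theorem~\ref{thm:proj}).

\item Drawings with all vertices near one closed geodesic give $c_T\le 90267/332750<0.27128$ (Theorem~\ref{thm:upper}). In particular $c_T<22/81$.
\end{itemize}

The Appendix evaluates an integral needed for the last result.

\section{Short embeddings of toroidal graphs}\label{sec:length}

In this section we choose a flat metric adapted to a given embedded graph. For a finite graph $\Gamma$ put
\begin{equation}\label{eq:W}
W(\Gamma)=\sum_{p\in V(\Gamma)}w(\deg p),\qquad
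w(d)=\begin{cases}0,& d\le2,\\ 1,& d=4,\\ d^2/(4\pi),&\text{otherwise.}\end{cases}
\end{equation}
Note that $w(d)\le d^2/(4\pi)$ for all $d$, and that subdividing edges does not change $W(\Gamma)$.

\begin{thm}\label{thm:length}
Let $\Gamma$ be a finite graph embedded in the torus and let $\delta>0$. There is a homeomorphism onto a flat torus of area $1$ which maps $\Gamma$ to a finite union of segments of total length at most $2\sqrt{W(\Gamma)}+\delta$.
\end{thm}

The constant $2$ cannot be lowered. The $m\times m$ grid has $W=m^2$, and its edges form $m$ cycles in each of two homology classes which together are a basis. If $\lambda_1,\lambda_2$ is the corresponding lattice basis, the length is at least $m(|\lambda_1|+|\lambda_2|)\ge2m$.

We shall minimize a smoothed length over both the vertex positions and the shape of the torus. At the minimum, the length can be computed from the forces acting at the vertices.

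\subsection{Equilibrium positions}

Let $\mathcal T$ be a simplicial triangulation of $\R^2/\Z^2$, and let $\widetilde{\mathcal T}$ be its lift to the plane. A \emph{placement} consists of a matrix $A\in SL_2(\R)$ and a point $z(p)\in\R^2$ for each vertex $p$ of $\widetilde{\mathcal T}$, such that
$$
z(p+\nu)=z(p)+A\nu\qquad\text{for all }\nu\in\Z^2.
$$
Each oriented edge $e$ of $\mathcal T$ then has a well-defined vector $v_e=z(q)-z(p)$, where $pq$ is any lift of $e$. We use the toroidal version of Tutte's spring theorem, due to Colin de Verdi\`ere \cite{CdV}; see also \cite{GGT}.

\begin{prop}\label{prop:tutte}
Suppose that the unoriented edges of $\mathcal T$ carry weights $c_e>0$ and that a placement satisfies
\begin{equation}\label{eq:equil}
\sum_{e\text{ leaving }p}c_ev_e=0\qquad\text{for every vertex }p.
\end{equation}
Then the extension of $z$ which is affine on each triangle induces a homeomorphism from $\R^2/\Z^2$ onto the flat torus $\R^2/A\Z^2$.
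\end{prop}

\subsection{Force polygons}

In the situation of Proposition~\ref{prop:tutte}, call $\varphi_e=c_ev_e$ the \emph{force} along $e$. Let $\varphi_1,\dots,\varphi_r$ be the forces along the edges leaving $p$, in counterclockwise order. By \eqref{eq:equil} they are the successive sides of a closed polygon. Its signed area is
\begin{equation}\label{eq:area}
a(p)=\frac12\sum_{1\le i<j\le r}\det(\varphi_i,\varphi_j).
\end{equation}
The next lemma is an instance of Maxwell's reciprocal diagrams on the torus, see Erickson and Lin \cite{EL}. Its hypothesis also appears in the standard realizations of Kotani and Sunada \cite{KS}. We include a proof.

\begin{lem}\label{lem:area}
Assume \eqref{eq:equil}, and suppose that for some $\sigma\ge 0$
\begin{equation}\label{eq:iso}
\sum_e c_e\,v_ev_e^{\top}=\sigma I,
\end{equation}
where the sum is over the unoriented edges of $\mathcal T$. Then $\sum_{p\in V(\mathcal T)}a(p)=\sigma^2$.
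\end{lem}

\begin{proof}
By Proposition~\ref{prop:tutte} we may regard $\widetilde{\mathcal T}$ as a straight-line triangulation of the plane, periodic under the lattice $A\Z^2$ of covolume $1$. Let $J$ be the rotation by $\pi/2$, so that $\det(v,v')=\langle Jv,v'\rangle$. Assign a point $y_f$ to each triangle $f$ so that
\begin{equation}\label{eq:dual}
y_{f'}-y_f=J\varphi_e
\end{equation}
whenever $f$ lies to the right and $f'$ to the left of the oriented edge $e$. This is possible because the plane is simply connected and, by \eqref{eq:equil}, the increments around every vertex sum to zero.

Fix $\lambda\in A\Z^2$. The increments \eqref{eq:dual} are periodic, so $y_{f+\lambda}-y_f$ does not depend on $f$. We compute this difference by following the segment from a generic point $x$ to $x+\lambda$. When $x$ is uniform in a fundamental domain, the expected signed number of lifts of $e$ crossed by this segment is $\det(v_e,\lambda)$. Hence \eqref{eq:iso} gives
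$$
y_{f+\lambda}-y_f=\sum_e c_e\langle Jv_e,\lambda\rangle Jv_e=J(\sigma I)J^\top\lambda=\sigma\lambda .
$$

Define $Y:\R^2\to\R^2$ as follows. It sends the barycenter of each vertex, edge or triangle to the average of the points $y_f$ over the triangles $f$ containing that cell, and it is affine on the barycentric subdivision. Then $Y(x)-\sigma x$ is periodic, so by Stokes' theorem the integral of $\det DY$ over a fundamental domain equals $\sigma^2$.

On the other hand, $Y$ maps the boundary of the dual cell of a vertex $p$ to the closed polygon with sides $J\varphi_1,\dots,J\varphi_r$. The integral of $\det DY$ over this cell is therefore $a(p)$. Summing over the vertices of $\mathcal T$ proves the lemma.
\end{proof}

\subsection{Minimizing the length}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
After subdividing edges we may assume that $\Gamma$ is a subgraph of a simplicial triangulation $\mathcal T$. Fix $\mathcal T$ and let $0<\varepsilon<1$. All implied constants below depend only on $\mathcal T$.

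Put $b_e=1$ for the edges of $\Gamma$ and $b_e=\varepsilon$ for the other edges, and consider the energy
$$
E(A,z)=\sum_e b_e\sqrt{|v_e|^2+\varepsilon^2}
$$
on the set of placements with one vertex fixed at the origin. A bound on $E$ bounds all edge vectors. Since $\widetilde{\mathcal T}$ is connected, it also bounds $A$ and the position of each vertex. Thus $E$ attains its minimum. At a minimizer set
$$
c_e=\frac{b_e}{\sqrt{|v_e|^2+\varepsilon^2}}>0,\qquad\text{so that}\qquad|\varphi_e|\le b_e .
$$

Varying the position of one vertex, together with its translates, gives \eqref{eq:equil}. Next, apply $e^{tB}$ with $\operatorname{tr}B=0$ to the whole placement and differentiate at $t=0$. This gives $\sum_e c_e\langle v_e,Bv_e\rangle=0$ for every traceless $B$, which is \eqref{eq:iso} with
$$
2\sigma=\sum_e c_e|v_e|^2 .
$$
By Proposition~\ref{prop:tutte} the placement defines a homeomorphism onto a flat torus of area $1$. Since $r^2/\sqrt{r^2+\varepsilon^2}\ge r-\varepsilon$ for $r\ge0$, the length $L$ of the image of $\Gamma$ satisfies
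\begin{equation}\label{eq:L}
L\le2\sigma+O(\varepsilon).
\end{equation}

It remains to bound $\sigma$. Let $p$ be a vertex of $\mathcal T$ incident with $d$ edges of $\Gamma$. Exactly $d$ of the forces at $p$ belong to $\Gamma$. They have length at most $1$, and all others have length at most $\varepsilon$. By the isoperimetric inequality for closed curves,
$$
a(p)\le \frac{d^2}{4\pi}+O(\varepsilon).
$$
For small $d$ we can do better. Let $\psi_1,\dots,\psi_d$ be the forces belonging to $\Gamma$, in order. Their sum is $O(\varepsilon)$, and omitting the other forces changes \eqref{eq:area} by $O(\varepsilon)$. For $d\le2$ this gives $a(p)=O(\varepsilon)$. For $d=4$ it gives
$$
2a(p)=\det(\psi_1,\psi_2)+\det(\psi_3,\psi_4)+\det(\psi_1+\psi_2,\psi_3+\psi_4)+O(\varepsilon)\le2+O(\varepsilon),
$$
because the third determinant is $O(\varepsilon)$. Hence $a(p)\le w(d)+O(\varepsilon)$ in all cases, and Lemma~\ref{lem:area} yields $\sigma^2\le W(\Gamma)+O(\varepsilon)$. Together with \eqref{eq:L}, this proves the theorem for sufficiently small $\varepsilon$.
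\end{proof}

\section{Folding the torus onto the sphere}

\subsection{General graphs}

The quotient of a flat torus by a point reflection is a sphere. We project the short embedding of \S\ref{sec:length} to this quotient, choosing the center of the reflection at random.

\begin{prop}\label{prop:fold}
A finite graph $\Gamma$ embedded in the torus has a drawing on the sphere with at most $\frac4\pi W(\Gamma)$ crossings and with the same cyclic order of edges at each vertex.
\end{prop}

\begin{proof}
Let $\delta>0$. By Theorem~\ref{thm:length} we may assume that $\Gamma$ lies in a flat torus $T$ of area $1$ and consists of segments $e$, with vectors $v_e$, of total length $L\le2\sqrt{W(\Gamma)}+\delta$.

For $t\in T$ let $\iota_t(x)=t-x$. This involution has four fixed points and $T/\iota_t$ is a sphere. Away from the fixed points, the quotient map is a two-sheeted covering which preserves orientation. For almost every $t$, the graph $\Gamma$ avoids the fixed points, and $\Gamma$ meets $\iota_t\Gamma$ only in transversal intersections at interior points of segments. For such $t$ the image of $\Gamma$ is a drawing with the required cyclic orders and exactly $\frac12\#(\Gamma\cap\iota_t\Gamma)$ crossings.

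The points of $e\cap\iota_te'$ correspond to the pairs $(x,x')\in e\times e'$ with $x+x'=t$. By the change of variables formula,
$$
\int_T\#(e\cap\iota_te')\,dt=|\det(v_e,v_{e'})| .
$$
The average number of crossings is therefore $\frac12\sum_{e,e'}|\det(v_e,v_{e'})|$. This is the area of the convex polygon $\sum_e[0,v_e]$, whose perimeter is $2L$. By the isoperimetric inequality it is at most
$$
\frac{L^2}{\pi}\le\frac{\bigl(2\sqrt{W(\Gamma)}+\delta\bigr)^2}{\pi}.
$$
Some admissible $t$ does at least as well as the average. The number of crossings is an integer, so the claim follows on taking $\delta$ small.
\end{proof}

\begin{rem}
The constant $4/\pi=1.27\dots$ cannot be replaced by a number below $1$. The product of cycles $C_m\times C_n$ is toroidal and has $W=mn$, and its planar crossing number is $(m-2)n$ for $m\ge 3$ and $n\ge m(m+1)$ \cite{GS}.
\end{rem}

We now obtain the comparison between the two crossing numbers.

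\begin{thm}\label{thm:main}
For every finite graph $G$,
$$
\crn_S(G)\le\Bigl(1+\frac4\pi\Bigr)\crn_T(G)+\frac1{\pi^2}\sum_{p\in V(G)}\deg(p)^2 .
$$
\end{thm}

\begin{proof}
Take a drawing of $G$ on the torus with $X=\crn_T(G)$ crossings, and replace each crossing by a vertex of degree $4$. The resulting embedded graph $\Gamma$ satisfies
$$
W(\Gamma)\le X+\frac1{4\pi}\sum_{p\in V(G)}\deg(p)^2 .
$$
Draw $\Gamma$ on the sphere by Proposition~\ref{prop:fold}, and turn the $X$ added vertices back into crossings. This gives a drawing of $G$ with at most $X+\frac4\pi W(\Gamma)$ crossings.
\end{proof}

\subsection{Complete and complete bipartite graphs}

For $K_n$ the sum of the squared degrees is $O(n^3)$. Dividing by $\binom n4$ and using \eqref{eq:BLS} together with $\pi/(\pi+4)>0.4399$, we get the following.

\begin{cor}\label{cor:Kn}
We have $c_T\ge\dfrac{\pi}{\pi+4}\,c_S>0.1625$.
\end{cor}

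With Hill's value $c_S=3/8$ in place of \eqref{eq:BLS}, the bound reads $0.1649\dots$

For $K_{m,n}$ the sum of the squared degrees is $mn(m+n)$. De Klerk, Pasechnik and Schrijver \cite{KPS} proved that $\crn_S(K_{m,n})\ge(0.8594-o(1))\,m^2n^2/16$ as $\min(m,n)\to\infty$. Since $0.4399\cdot0.8594/4>0.0945$, Theorem~\ref{thm:main} gives the next corollary.

\begin{cor}\label{cor:Kmn}
If $m$ and $n$ are sufficiently large, then $\crn_T(K_{m,n})\ge0.0945\binom m2\binom n2$.
\end{cor}

\section{The projective plane}

Here one cut suffices to remove the topology, and Theorem~\ref{thm:length} can be replaced by a minimax theorem of Lins \cite{Lins}.

\begin{prop}\label{prop:lins}
Let $\Gamma$ be a connected graph embedded in the projective plane, with all degrees even. The largest number of pairwise edge-disjoint noncontractible cycles in $\Gamma$ equals the least number of intersections of $\Gamma$ with a noncontractible closed curve avoiding the vertices.
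\end{prop}

We combine it with the usual operation of cutting and reconnecting edges, as in \cite{BPT,GHLS}.

\begin{thm}\label{thm:proj}
For odd $n$ we have
$$
\crn_S(K_n)\le2\crn_P(K_n)+n\binom{(n-1)/2}{2}.
$$
Consequently $c_P\ge c_S/2>0.1847$.
\end{thm}

\begin{proof}
Take a drawing with $X=\crn_P(K_n)$ crossings, and let $\Gamma$ arise from it by turning the crossings into vertices. All degrees of $\Gamma$ are even. Let $\ell$ be the common value in Proposition~\ref{prop:lins}.

Any two noncontractible closed curves in the projective plane meet. Hence any two of the $\ell$ edge-disjoint cycles share a vertex. A vertex of degree $d$ lies on at most $d/2$ of them, so
$$
\binom\ell2\le X+n\binom{(n-1)/2}{2}.
$$

Now take a noncontractible closed curve in general position which meets $\Gamma$ exactly $\ell$ times. We may assume it is simple, because at a self-intersection one of the two subloops is noncontractible. Cutting along the curve leaves a disc with $2\ell$ loose ends on its boundary. Attach a second disc, and join corresponding ends by $\ell$ chords in general position. This is a drawing of $K_n$ on the sphere with at most $X+\binom\ell2$ crossings, which proves the first assertion. The second follows from \eqref{eq:const} and \eqref{eq:BLS}.
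\end{proof}

\section{Drawings along a closed geodesic}

We turn to the upper bound. The vertices will lie very close to the circle $y=0$ in $\R^2/\Z^2$. The horizontal distance between two vertices will determine how often their edge winds around the torus in the vertical direction.

\subsection{Routing rules}

\begin{defi}\label{def:rule}
A \emph{routing rule} is a finite family of intervals $I_k\subset\R$, $|k|\le K$, whose images tile $\R/\Z$ and which satisfy $I_{-k}=-I_k$ and $I_0=[-u,u]$ with $0<u<1/4$. Its \emph{energy} is
$$
\mathcal E=u^3+\sum_{k,k'=-K}^{K}\int_{I_k}\int_{I_{k'}}|k'x-kx'|\,dx'\,dx .
$$
\end{defi}

The double sum is the analogue of the mean absolute determinant which governs uniform random drawings \cite{Elk}. The term $u^3$ accounts for pairs of edges which both run along the circle.

\begin{prop}\label{prop:rule}
Every routing rule satisfies $c_T\le3\mathcal E$.
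\end{prop}

\begin{proof}
Choose $x_1,\dots,x_n\in\R/\Z$ and signs $s_1,\dots,s_n\in\{\pm1\}$ independently and uniformly. Place vertex $p$ at $(x_p,y_p)$, where $y_p=s_p\eta^p$ and $\eta>0$. For $p\ne q$ there is almost surely a unique pair $(x,k)$ with $x\in I_k$ and $x\equiv x_q-x_p\pmod1$. Call it the \emph{type} of $pq$, and draw this edge as the projection of the segment from $(x_p,y_p)$ to $(x_p+x,\,k+y_q)$. Since $I_{-k}=-I_k$, exchanging $p$ and $q$ gives the same curve.

We take $\eta$ sufficiently small after the $x_p$ have been chosen. Almost surely no edge then passes through a vertex. Points where several edges cross can be separated by a small perturbation, without changing the number of crossings of any pair.

Any two edges cross $O(1)$ times, so adjacent edges contribute $O(n^3)$ crossings. Consider edges $e,e'$ with four distinct endpoints, and condition on their types $(x,k)$ and $(x',k')$. Their relative horizontal position remains uniform on $\R/\Z$. We compute the expected number of crossings in three cases.

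\emph{(i) Both $k$ and $k'$ are nonzero.} For small $\eta$ the number of crossings is the same as for $\eta=0$. The circle then cuts $e$ into $|k|$ pieces. Each traverses the annulus $0<y<1$ upwards with horizontal displacement $x/k$. Likewise $e'$ has $|k'|$ pieces with displacement $x'/k'$. A piece of $e$ and a piece of $e'$ cross $|x/k-x'/k'|$ times on average, so the total is $|k'x-kx'|$.

\emph{(ii) $k=0$ and $k'\ne0$, or conversely.} In the first case, call the projection of $e$ to the circle its \emph{span}. It is an arc of length $|x|$. The edge $e'$ passes the circle $|k'|-1$ times away from its endpoints, and each passage crosses $e$ with probability $|x|$. Each endpoint of $e'$ also lies over the span with probability $|x|$. It then produces a crossing exactly when it lies below $e$ and $e'$ leaves it upwards, or it lies above $e$ and $e'$ leaves it downwards. Reversing all signs exchanges the two sides of $e$, so this has conditional probability $1/2$. The total is $|k'||x|=|k'x-kx'|$. The converse case is symmetric.

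\emph{(iii) $k=k'=0$.} Let $p$ be the smallest of the four indices, and name the edges so that $e=pq$. The two spans are shorter than $1/2$, so their intersection is empty or an arc. The edges cross, once, exactly when their vertical order differs at the two ends of this arc.

At any fixed point of its span other than $x_q$, the height of $e$ has sign $s_p$ and order $\eta^p$, whereas the height of $e'$ is $O(\eta^{p+1})$. So a crossing requires $x_q$ to lie in the span of $e'$, which has probability $|x'|$. In that event there is a crossing exactly when the height of $q$ relative to $e'$ has sign $-s_p$. This relative height does not involve $s_p$, so the conditional probability is $1/2$. The expected number of crossings is $|x'|/2$, and
$$
\int_{I_0}\int_{I_0}\frac{|x'|}2\,dx'\,dx=u^3 .
$$

The two types are independent, and each is distributed by Lebesgue measure on $\bigcup_k I_k\times\{k\}$. Hence $e$ and $e'$ cross $\mathcal E$ times on average. There are $3\binom n4$ such pairs, so some drawing has at most $3\mathcal E\binom n4+O(n^3)$ crossings.
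\end{proof}

\subsection{A rule with seven intervals}

\begin{thm}\label{thm:upper}
For every $n\ge4$,
$$
\frac{\crn_T(K_n)}{\binom n4}\le c_T\le\frac{90267}{332750}=0.271275\ldots<\frac{22}{81}.
$$
\end{thm}

\begin{proof}
In units of $1/110$, let
\begin{equation}\label{eq:rule}
I_0=[-10,10],\quad I_1=[22,40],\quad I_2=[55,70],\quad I_3=[88,100],
\end{equation}
and $I_{-k}=-I_k$. Modulo $110$, the intervals $I_0,I_{-3},I_1,I_{-2},I_2,I_{-1},I_3$ are consecutive, with endpoints
$$
-10,\ 10,\ 22,\ 40,\ 55,\ 70,\ 88,\ 100 .
$$
Thus \eqref{eq:rule} is a routing rule. By the Appendix its energy is $120356/110^3$. Proposition~\ref{prop:rule} and \eqref{eq:const} complete the proof.
\end{proof}

\appendix
\section*{Appendix}
\section{The energy of the seven-interval rule}

We measure lengths in units of $1/110$, which multiplies the energy by $110^3$. The term $u^3$ equals $1000$. The terms in which exactly one of $k,k'$ is zero contribute
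$$
2\int_{-10}^{10}|x|\,dx\cdot\sum_{k\ne0}|k|\,|I_k|=2\cdot100\cdot2\,(18+30+36)=33600 .
$$
The terms with $kk'\ne0$ contribute $4\sum_{k,l=1}^3M_{kl}$, where
$$
M_{kl}=M_{lk}=\int_{I_k}\int_{I_l}|lx-kx'|\,dx'\,dx .
$$
On the diagonal $M_{kk}=k|I_k|^3/3$, so
$$
M_{11}=1944,\qquad M_{22}=2250,\qquad M_{33}=1728 .
$$
The intervals $I_k/k$ for $k=1,2,3$ are nested. Their centers $m_k$ are $31,\ 125/4,\ 94/3$ and their half-lengths $h_k$ are $9,\ 15/4,\ 2$. For $|t|\le h$, the mean distance from $t$ to a uniform point of $[-h,h]$ is $h/2+t^2/(2h)$. Hence for $k<l$,
$$
M_{kl}=kl\,|I_k|\,|I_l|\left(\frac{h_k}2+\frac{h_l^2/3+(m_k-m_l)^2}{2h_k}\right),
$$
which gives
$$
M_{12}=\frac{5145}2,\qquad M_{13}=2968,\qquad M_{23}=2218 .
$$
Therefore $\sum_{k,l}M_{kl}=21439$, and
$$
110^3\,\mathcal E=1000+33600+4\cdot21439=120356 .
$$

\end{document}
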